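\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\BP}{\mathbf{P}}
\newcommand{\BQ}{\mathbf{Q}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hs}{H\kern-0.5pt S}
\newcommand{\hc}{H\kern-0.5pt C}
\newcommand{\rk}{\operatorname{rk}}

\title{Cellular cohomology of posets at the level of cochains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Everitt and Turner that the cellular
complex of a cellular poset computes its cohomology with coefficients in a
presheaf. The cellular complex is written as a subquotient of the standard
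complex, and a single lemma shows that the two discarded parts are acyclic.
No spectral sequence or resolution is used, and local finiteness is not needed.
\end{abstract}

\section*{Introduction}

A presheaf $F$ on a poset $\BP$ has higher limits $\hs^*(\BP;F)$. They are the
cohomology of a large complex $S^*(\BP;F)$, which has a coordinate for every
chain in $\BP$. For graded $\BP$, Everitt and Turner \cite{ET} introduced a much
smaller complex $C^*(\BP;F)$, modelled on the cellular cochains of a CW-complex,
with cohomology $\hc^*(\BP;F)$. They call $\BP$ \emph{cellular} when the relative
cohomology of each step of its corank filtration is concentrated in the expected
degree. Their main theorem is that the two cohomologies agree when $\BP$ is
cellular and locally finite.

How much machinery does this comparison require? The proof in \cite[\S3]{ET}
treats finite posets with a spectral sequence. It then combines the finite case
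with a description of $C^*$ in terms of intervals to build a projective
resolution, which handles locally finite posets. Here we work directly from the
definitions, treat all posets at once, and obtain the theorem with one hypothesis
fewer:

\begin{theorem}\label{thm:intro}
If a graded poset $\BP$ with a corank function is cellular, then
\[
\hs^*(\BP;F)\cong\hc^*(\BP;F)
\]
for all presheaves $F$ on $\BP$, naturally in $F$.
\end{theorem}

The definition of $C^*$ exhibits it as $L^*/K^*$ for subcomplexes
$K^*\subset L^*\subset S^*$, so it is enough to show that $S^*/L^*$ and $K^*$ are
acyclic. Both facts come from one operation: subtracting coboundaries so as to
make a cochain vanish on one more step of the filtration. The operation can be
repeated infinitely often, because each coordinate is altered only finitely many
times. This observation takes the place of both the projective resolution and
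any convergence theorem.

The ideas behind the argument are classical. The subcomplex $L^*$ and its map to
$C^*$ are a piece of Deligne's \emph{d\'ecalage} \cite[1.3.3]{Deligne}.
Lemma~\ref{lem:push} is a cochain form of the usual vanishing lemma for the
skeleta of a CW-complex \cite[Lemma 2.34 and Theorem 3.5]{Hatcher}. The general
principle, that a complete filtered complex whose $k$th quotient has cohomology
only in degree $k$ amounts to an ordinary cochain complex, belongs to the theory
of Beilinson's $t$-structure \cite[Appendix]{Beilinson}; see \cite{Antieau} for
its relation to d\'ecalage. We use none of these results and make no claim to the
principle. What we offer is a direct proof of Theorem~\ref{thm:intro}.
Among related results for posets, Chen \cite[\S4]{Chen} proves a homological
variant using $\delta$-functors; Ayzenberg, Gebhart, Magai and Solomadin
\cite[Appendix C]{AGMS} construct minimal complexes for finite posets; and Sprehn
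and Wahl \cite[Appendix B]{SW} treat Cohen--Macaulay posets with constant
coefficients.

Section~\ref{sec:defs} fixes notation, Section~\ref{sec:complex} identifies $C^*$
with $L^*/K^*$, and Section~\ref{sec:main} proves the theorem.
Section~\ref{sec:examples}, on which the proof does not depend, gives a converse
and two examples.

\section{Posets, presheaves and cochains}\label{sec:defs}

This section contains only standard definitions, in the notation of \cite{ET}.

\subsection{The standard complex}

A presheaf $F$ on a poset $\BP$ is a functor from $\BP^{\mathrm{op}}$ to abelian
groups, with structure maps $F^y_x\colon F(y)\to F(x)$ for $x\le y$. An
$n$-simplex of $\BP$ is a chain $\sigma=(\sigma_n\le\cdots\le\sigma_0)$, and its
face $d_i\sigma$ is obtained by deleting $\sigma_i$. Put
\[
S^n(\BP;F)=\prod_\sigma F(\sigma_n),
\]
with one factor for each $n$-simplex, and $S^n=0$ for $n<0$. The
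$\sigma$-coordinate of a cochain $s$ is written $s\cdot\sigma$. The differential
$d\colon S^{n-1}\to S^n$ is
\begin{equation}\label{eq:d}
ds\cdot\sigma=\sum_{i=0}^{n-1}(-1)^i\,s\cdot d_i\sigma
+(-1)^nF^{\sigma_{n-1}}_{\sigma_n}(s\cdot d_n\sigma),
\end{equation}
and $\hs^*(\BP;F)$ is the cohomology of this complex.

\subsection{Pairs and triples}

If $\BQ\subset\BP$ is a subposet, then restricting to the simplices of $\BQ$ gives
a chain map $S^*(\BP;F)\to S^*(\BQ;F)$. Its kernel $S^*(\BP,\BQ;F)$ consists of the
cochains that \emph{vanish on} $\BQ$, and has cohomology $\hs^*(\BP,\BQ;F)$. For
$\BR\subset\BQ\subset\BP$, restriction gives an exact sequence
\begin{equation}\label{eq:triple}
0\to S^*(\BP,\BQ;F)\to S^*(\BP,\BR;F)\to S^*(\BQ,\BR;F)\to0,
\end{equation}
since any cochain on $\BQ$ can be extended by zero.

The only homological algebra we need is the long exact sequence of a short exact
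sequence of complexes, whose connecting map lifts a cocycle and applies $d$. It
shows that an injective chain map with acyclic cokernel, or a surjective one with
acyclic kernel, is a quasi-isomorphism: it induces isomorphisms in cohomology.

\section{The cellular complex as a subquotient}\label{sec:complex}

\subsection{The definition of the cellular complex}

By a \emph{filtration} of $\BP$ we mean subposets
$\BP^0\subset\BP^1\subset\cdots$ with union $\BP$. We set $\BP^k=\varnothing$ for
$k<0$.

The main example is the following. A poset is \emph{graded with a corank function}
if it has a strictly increasing map $\rk\colon\BP\to\Z$ that goes up by one along
covering relations and attains a maximum $r$. The corank of $x$ is
$|x|=r-\rk(x)$, and the \emph{corank filtration} is $\BP^k=\{x:|x|\le k\}$. Such a
poset is \emph{locally finite} if each element has finitely many covers.

\begin{definition}
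The \emph{cellular complex} of a filtered poset $\BP$ and a presheaf $F$ has
groups
\[
C^n(\BP;F)=\hs^n(\BP^n,\BP^{n-1};F).
\]
Its differential $\delta\colon C^n\to C^{n+1}$ is the connecting map of
\eqref{eq:triple} for $\BP^{n-1}\subset\BP^n\subset\BP^{n+1}$, and its cohomology is
$\hc^*(\BP;F)$.
\end{definition}

For the corank filtration this is \cite[Definition 2.1]{ET}.

\subsection{Describing the complex by representatives}

Write $S^*=S^*(\BP;F)$, and let
\[
S^*_p=S^*(\BP,\BP^{p-1};F)
\]
be the subcomplex of cochains vanishing on $\BP^{p-1}$. Thus
$S^*=S^*_0\supset S^*_1\supset\cdots$, and we put $S^*_\infty=0$. By
\eqref{eq:triple}, restriction identifies
\begin{equation}\label{eq:quot}
S^*_p/S^*_q=S^*(\BP^{q-1},\BP^{p-1};F)\qquad(p\le q<\infty).
\end{equation}
Define
\[
L^n=\{s\in S^n_n: ds\in S^{n+1}_{n+1}\}
\qquad\text{and}\qquad
K^n=S^n_{n+1}+dS^{n-1}_n.
\]

\begin{proposition}\label{prop:subquotient}
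The groups $K^n\subset L^n$ form subcomplexes of $S^*$, and $C^*(\BP;F)=L^*/K^*$
as complexes.
\end{proposition}

\begin{proof}
The groups $L^n$ and $K^n$ are the preimages in $S^n_n$ of the $n$-cocycles and
the $n$-coboundaries of $S^*_n/S^*_{n+1}$. Hence $K^n\subset L^n$, and
$C^n=L^n/K^n$ by \eqref{eq:quot}. As $d^2=0$, we have $dL^n\subset L^{n+1}$ and
$dK^n=dS^n_{n+1}\subset K^{n+1}$. Finally, \eqref{eq:quot} turns the sequence
defining $\delta$ into
\[
0\to S^*_{n+1}/S^*_{n+2}\to S^*_n/S^*_{n+2}\to S^*_n/S^*_{n+1}\to0,
\]
whose connecting map sends the class of $s\in L^n$ to the class of $ds$.
\end{proof}

\section{Comparing the two cohomologies}\label{sec:main}

\begin{definition}
A filtered poset $\BP$ is \emph{cellular for} $F$ if
\begin{equation}\label{eq:cellular}
\hs^n(\BP^k,\BP^{k-1};F)=0\quad\text{whenever } n\ne k.
\end{equation}
A graded poset with a corank function is \emph{cellular} if, with the corank
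filtration, it is cellular for every $F$.
\end{definition}

The second notion is that of \cite[Definition 3.1]{ET}. We need only the first.

\begin{lemma}\label{lem:push}
Suppose that $\BP$ is cellular for $F$. Let $0\le p\le q\le\infty$, and let $n$ be
an integer with $n<p$ or $n\ge q$. If $s\in S^n_p$ and $ds\in S^{n+1}_q$, then
$s-dt\in S^n_q$ for some $t\in S^{n-1}_p$.
\end{lemma}

\begin{proof}
Start with $s_p=s$. Suppose that $p\le k<q$ and that we have $s_k\in S^n_k$ with
$ds_k=ds$. Since $S^*_q\subset S^*_{k+1}$, the cochain $s_k$ is a cocycle of
$S^*_k/S^*_{k+1}$. As $n\ne k$, it is a coboundary there, by \eqref{eq:quot} and
\eqref{eq:cellular}. So there is $t_k\in S^{n-1}_k$ with
\[
s_{k+1}:=s_k-dt_k\in S^n_{k+1},
\]
and again $ds_{k+1}=ds$. If $q$ is finite, take $t=t_p+\cdots+t_{q-1}$.

If $q=\infty$, take $t=\sum_{k\ge p}t_k$. Every simplex lies in some $\BP^m$, and
$t_k$ vanishes on $\BP^m$ for $k>m$. The sum is therefore finite in each
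coordinate, and defines an element of $S^{n-1}_p$. For each $m\geq p$, the cochain
$t$ agrees on $\BP^m$ with $t_p+\cdots+t_m$. So $s-dt$ agrees on $\BP^m$ with
$s_{m+1}$, which vanishes there. Hence $s-dt=0$.
\end{proof}

\begin{theorem}\label{thm:main}
If a filtered poset $\BP$ is cellular for $F$, then the inclusion and quotient
maps
\[
S^*(\BP;F)\longleftarrow L^*\longrightarrow C^*(\BP;F)
\]
are quasi-isomorphisms. They give a natural isomorphism
$\hs^*(\BP;F)\cong\hc^*(\BP;F)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:subquotient} it suffices to show that $S^*/L^*$ and $K^*$
are acyclic. Let $n\ge0$.

\emph{(i).} A cocycle of $S^*/L^*$ is represented by an $s\in S^n$ with
$ds\in L^{n+1}\subset S^{n+1}_{n+1}$. Lemma~\ref{lem:push} with $(p,q)=(0,n)$
gives $t\in S^{n-1}$ with $s-dt\in S^n_n$. Since $d(s-dt)=ds\in S^{n+1}_{n+1}$, we
have $s-dt\in L^n$. Thus $s$ is a coboundary in $S^*/L^*$.

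\emph{(ii).} A cocycle of $K^*$ has the form $s+du$ with $s\in S^n_{n+1}$,
$u\in S^{n-1}_n$ and $ds=0$. Lemma~\ref{lem:push} with $(p,q)=(n+1,\infty)$ gives
$t\in S^{n-1}_{n+1}$ with $s=dt$. Thus $s+du=d(t+u)$, where
$t+u\in S^{n-1}_n\subset K^{n-1}$.

For naturality, a morphism of presheaves induces a chain map on $S^*$ preserving
each $S^*_p$. This map preserves $L^*$ and $K^*$, and so commutes with both
arrows. The same holds for pull-back along a poset map that respects the
filtrations.
\end{proof}

Taking the corank filtration gives Theorem~\ref{thm:intro}, and with it the main
theorem of \cite{ET}.

\begin{remark}
The isomorphism is explicit. Given a class in $\hs^n(\BP;F)$, choose a
representative that vanishes on $\BP^{n-1}$ and restrict it to $\BP^n$. The result
represents the corresponding class in $\hc^n(\BP;F)$.
\end{remark}

\section{Examples}\label{sec:examples}

In this section $\BP$ is graded and carries its corank filtration.

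\subsection{Presheaves supported in one corank}

The remaining hypothesis of Theorem~\ref{thm:intro} cannot be weakened. A related
characterisation for finite posets is \cite[Theorem C.60]{AGMS}.

\begin{proposition}\label{prop:converse}
If $\hs^*(\BP;G)\cong\hc^*(\BP;G)$ for every presheaf $G$, then $\BP$ is cellular.
\end{proposition}

\begin{proof}
Fix $F$ and $k$. Let $G(x)=F(x)$ if $|x|=k$ and $G(x)=0$ otherwise, with
$G^y_x=0$ for $x<y$. A simplex $\sigma$ lies in $\BP^k$ but not in $\BP^{k-1}$
exactly when $|\sigma_n|=k$, so
\[
S^*(\BP;G)=S^*(\BP^k,\BP^{k-1};F)
\]
as graded groups. The differentials also agree: on both sides the last term of
\eqref{eq:d} is zero unless $\sigma_{n-1}=\sigma_n$, and then the structure map is
the identity. For $n\ne k$ we have $S^*(\BP^n,\BP^{n-1};G)=0$, so $C^n(\BP;G)=0$.
Therefore
$\hs^n(\BP^k,\BP^{k-1};F)=\hs^n(\BP;G)\cong\hc^n(\BP;G)=0$.
\end{proof}

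\subsection{Subspaces over an infinite field}

In the last two examples we check cellularity with the formula of
\cite[\S2.2]{ET}, which needs no finiteness assumption:
\begin{equation}\label{eq:intervals}
\hs^n(\BP^k,\BP^{k-1};F)\cong\prod_{|x|=k}\widetilde H^{n-1}(X_x;F(x)).
\end{equation}
Here $X_x$ is the order complex of $\{y:y>x\}$, and
$\widetilde H^{-1}(\varnothing;A)=A$.

Let $V$ be a vector space of finite dimension at least $2$ over an infinite field,
and let $\BP$ be its non-zero subspaces under reverse inclusion. Then
$|x|=\dim x-1$. A plane contains infinitely many lines, so $\BP$ is not locally
finite. If $|x|=0$ then $X_x$ is empty. Otherwise $X_x$ is homotopy equivalent to
a wedge of spheres of dimension $|x|-1$, by the Solomon--Tits theorem (see
\cite{Quillen}). So $\BP$ is cellular, and by Theorem~\ref{thm:intro} the higher
limits of any $F$ are computed by a complex with
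\[
C^n\cong\prod_{\dim x=n+1}\operatorname{Hom}(\mathrm{St}(x),F(x)),
\]
where $\mathrm{St}(x)=\widetilde H_{n-1}(X_x;\Z)$ is the Steinberg module.

\subsection{The projective plane}

Order the faces of a finite triangulation of $\mathbb{R}P^2$ by reverse inclusion,
and form $\BP$ by adjoining a minimum $\mathbf0$, of corank $3$. For
$x\ne\mathbf0$ the space $X_x$ is a sphere of dimension $|x|-1$, while
$X_{\mathbf0}\cong\mathbb{R}P^2$ has reduced integral cohomology only in degree
$2$. By \eqref{eq:intervals}, $\BP$ is cellular for the constant presheaf $\Z$, and
Theorem~\ref{thm:main} applies to that presheaf.

Now let $G$ be $\Z/2$ at $\mathbf0$ and zero elsewhere. Then $C^2(\BP;G)=0$,
whereas
\[
\hs^2(\BP;G)=\hs^2(\BP^3,\BP^2;G)\cong\widetilde H^1(\mathbb{R}P^2;\Z/2)\ne0.
\]
So $\BP$ is not cellular. In particular, the test with integer coefficients stated
after \cite[Definition 3.1]{ET} is not sufficient for cellularity, even for finite
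posets. The definition itself, and the statement of the main theorem there, are
unaffected.

\end{document}
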